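\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\age}{age}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Ssing}{S^{\operatorname{sing}}}

\begin{document}

\title{Complete tetragonal curves of genus 9 covering the moduli space of curves of genus 3}
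\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a general point of the coarse moduli space $\Mc_3$ of smooth complex curves of genus $3$ lies on a complete curve whose normalization has genus at most $9$ and gonality at most $4$. The previous bounds were $19$ and $6$. We also prove that $2g-2\ge 4\deg\lambda$ for every complete curve of geometric genus $g$ through a very general point. This excludes rational and elliptic curves, and our examples attain equality.
\end{abstract}

\maketitle

All varieties in this paper are complex. We denote by $\Mc_3$ the \emph{coarse} moduli space of smooth projective curves of genus $3$, and by $\lambda$ its Hodge class. The complement of $\Mc_3$ in its Satake compactification has codimension two, so general hypersurface sections produce complete curves through every point. These curves have large genus, and Harris \cite{Har84} pointed out the lack of explicit examples. Zaal \cite{Zaa95} later gave one using Prym varieties.

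Grushevsky and Ritzenthaler \cite[Thm.~1]{GR26} recently took up the question of how small the genus and the gonality can be. Through a general point of $\Mc_3$ they found a smooth complete curve of genus $21$ and gonality $7$, and a singular one whose normalization has genus $19$ and gonality $6$. They also found one Hodge-generic complete curve of geometric genus $5$. Here we study curves through a general point, and obtain the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item\label{item:1} A general point of $\Mc_3$ lies on a complete curve whose normalization has genus at most $9$ and gonality at most $4$. More precisely, there is an explicit five-parameter family of smooth curves $D_t\subset\PP^3$ of genus $9$ and gonality $4$, with morphisms $\pi_t:D_t\to\Mc_3$ whose images cover a dense open set. Each $D_t$ is the intersection of a quadric cone with a quartic surface, and $\deg\pi_t^*\lambda=4$.
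\item\label{item:2} Every complete irreducible curve $D$ through a very general point of $\Mc_3$ has geometric genus $g$ satisfying $2g-2\ge 4\,\lambda\cdot D$. In particular, $D$ is neither rational nor elliptic.
\end{enumerate}
\end{theorem}

The starting point is the method of \cite{GR26}. A level cover of $\Mc_3$ is an open subset of a hypersurface $S\subset\PP^7$ of degree $16$, and one intersects $S$ with a surface invariant under a subgroup of the deck group. For a general point, \cite{GR26} uses a subgroup of order $8$ and checks completeness by computer. We use a subgroup of order $49\,152$. The quotient of $\PP^7$ by this subgroup can be described by configurations of four points in a plane, and completeness then follows from a dimension count. No machine computation is needed.

Item \eqref{item:2} comes from the following statement, which we also use to show that $D_t$ is smooth.

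\begin{proposition}\label{prop:lower}
Let $\Cc\to B$ be a smooth projective family of irreducible curves of genus $g$ over an irreducible variety. Let $f:\Cc\to\Mc_3$ be a dominant morphism that is non-constant on the fibers $C_b$. Then $2g-2\ge 4\deg (f^*\lambda|_{C_b})>0$.
\end{proposition}

Its proof is an application of the Reid--Tai criterion \cite{Rei80,Tai82}, in the manner of Harris and Mumford \cite{HM82}. A related inequality for covering families of $\overline{\Mc}_g$, with correction terms given by ages, is due to Farkas \cite[Prop.~2.8]{Far26}, who uses it to bound the covering genus for large $g$.

We end the introduction with two remarks on the sharpness of these results.

\begin{remark}
For the curves $D_t$, both sides of the inequality in Proposition~\ref{prop:lower} equal $16$. So the constant $4$ cannot be increased, and a covering family of genus less than $9$ would need a smaller $\lambda$-degree. By comparison, the plane octics of \cite{GR26} have $\lambda$-degree $8$. However many singularities one imposes on them, their geometric genus stays at least $17$ as long as they cover $\Mc_3$.
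\end{remark}

\begin{remark}
Theorem~\ref{thm:main} places the least geometric genus of a complete curve through a very general point between $2$ and $9$, and the least gonality between $2$ and $4$. We have not determined either number. We also do not prove that $\pi_t$ is an embedding, so the curve to compare with is the singular one of geometric genus $19$ in \cite{GR26}. For very general $t$, the Riemann--Hurwitz formula and item \eqref{item:2} show that $D_t$ is unramified over the normalization of its image.
\end{remark}

\section{Review on genus 3 theta constants}

We follow the notation of \cite[Sec.~1]{GR26}. For $\tau$ in the Siegel space $\HH_3$ and $\sigma\in\FF_2^3$, let $T_\sigma=\theta\left[\begin{smallmatrix}\sigma\\0\end{smallmatrix}\right](2\tau)$ be the theta constants of the second order. They are modular forms of weight $1/2$ for $\Gamma_3(2,4)$, and they satisfy
\begin{equation}\label{eq:bilinear}
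\theta^2\left[\begin{smallmatrix}\varepsilon\\ \delta\end{smallmatrix}\right](\tau)=\sum_\sigma(-1)^{\sigma\cdot\delta}\,T_{\sigma+\varepsilon}T_\sigma .
\end{equation}
By \eqref{eq:bilinear}, each of the products
\[
R_1\coloneqq\prod_{\delta_1,\delta_2}\theta^2\left[\begin{smallmatrix}0&0&0\\ \delta_1&\delta_2&0\end{smallmatrix}\right],\qquad
R_2\coloneqq\prod_{\delta_1,\delta_2}\theta^2\left[\begin{smallmatrix}0&0&1\\ \delta_1&\delta_2&0\end{smallmatrix}\right],\qquad
R_3\coloneqq\prod_{\delta_1,\delta_2}\theta^2\left[\begin{smallmatrix}0&0&0\\ \delta_1&\delta_2&1\end{smallmatrix}\right]
\]
is a form of degree $8$ in the $T_\sigma$. We set
\begin{equation}\label{eq:F}
F\coloneqq R_1^2+R_2^2+R_3^2-2R_1R_2-2R_1R_3-2R_2R_3,\qquad S\coloneqq\{F=0\}\subset\PP^7 .
\end{equation}
We use the following known facts, for which see \cite{vGvdG86,Run93}, \cite[Sec.~3]{RSSS13} and \cite[Sec.~1]{GR26}.
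\begin{itemize}
\item The hypersurface $S$ is irreducible, and the $T_\sigma$ embed $\Ac_3(2,4)=\HH_3/\Gamma_3(2,4)$ as an open subset of $S$.
\item The deck group $G=\Sp(6,\ZZ)/\Gamma_3(2,4)$ acts on $S$ by projective transformations. These include the maps $T_\sigma\mapsto\sqrt{-1}^{\,\sigma_j}T_\sigma$ and $T_\sigma\mapsto(-1)^{\sigma_j\sigma_k}T_\sigma$, and the permutations of coordinates given by affine automorphisms of $\FF_2^3$.
\item The points of $S$ that do not represent Jacobians of smooth curves form a closed set $\Ssing$. It is the union of the $G$-translates of the Segre variety $\PP^1\times\PP^3\subset\PP^7$.
\end{itemize}
Thus $\Ssing$ has dimension $4$, and each of its components spans $\PP^7$. The Torelli map is a bijection from $\Mc_3$ onto the normal variety $(S\setminus\Ssing)/G$, hence an isomorphism.

\subsection{Idea of the construction}
We choose a group $H$ acting on $\CC^8$ such that a point of $\CC^8/H$ consists of four points in an affine plane, together with three square roots attached to three concurrent lines. The four points are the base locus of a pencil of conics. A member of the pencil tangent to one of the lines determines, up to sign, the corresponding square root.

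We fix the leading forms of the pencil, which takes two parameters, and the three members tangent to the lines, which takes three more. The remaining configurations form a quadric cone, on which $F$ becomes a quartic. If the three signs are not all equal, the general cone misses $\Ssing$, and the quartic cuts out a complete curve.

\subsection{The explicit subgroup of the deck group}
Group the coordinates of $\CC^8$ into four blocks $u_1,\dots,u_4\in\CC^2$, namely the pairs $(T_{\sigma_1\sigma_20},T_{\sigma_1\sigma_21})$ for $\sigma_1\sigma_2=00,10,01,11$. For $u=(u',u'')\in\CC^2$ put
\[
Q_1(u)\coloneqq\sqrt{-1}\,(u'^2+u''^2),\qquad Q_2(u)\coloneqq2u'u'',\qquad Q_3(u)\coloneqq u'^2-u''^2 .
\]
Then $Q_1^2+Q_2^2+Q_3^2=0$, so $q\coloneqq(Q_1^2,Q_2^2,Q_3^2)$ maps $\CC^2$ to the plane
\[
\Pi\coloneqq\{(\alpha_1,\alpha_2,\alpha_3)\in\CC^3:\ \alpha_1+\alpha_2+\alpha_3=0\}.
\]
Let $\ell_i\subset\Pi$ be the line $\alpha_i=0$. Writing $c_k=Q_i(u_k)$, we get from \eqref{eq:bilinear}
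\begin{equation}\label{eq:Rproduct}
R_i=(c_1+c_2+c_3+c_4)(c_1+c_2-c_3-c_4)(c_1-c_2+c_3-c_4)(c_1-c_2-c_3+c_4).
\end{equation}
In terms of $p_k\coloneqq q(u_k)$ and $w_i\coloneqq\prod_kQ_i(u_k)$, this expands to
\begin{equation}\label{eq:R}
R_i=2\sum_k\alpha_i(p_k)^2-\Big(\sum_k\alpha_i(p_k)\Big)^2+8w_i .
\end{equation}

Let $K\subset\mathrm{GL}_2(\CC)$ be the group of order $16$ generated by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and the scalar $\sqrt{-1}$.
It changes the signs of the $Q_i$ through a surjection $\chi:K\to\{\pm1\}^3$ with kernel $\{\pm1\}$. The map $q$ is finite of degree $16$, so it is the quotient by $K$. Define
\[
H_0\coloneqq\{(g_1,\dots,g_4)\in K^4:\ \chi(g_1g_2g_3g_4)=1\},\qquad H\coloneqq H_0\rtimes\mathfrak S_4,
\]
where $\mathfrak S_4$ permutes the blocks. For an effective $0$-cycle $z=p_1+\dots+p_4\in\Sym^4\Pi$, write $\Nm_z(\alpha_i)\coloneqq\prod_k\alpha_i(p_k)$.

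\begin{lemma}\label{lem:quotient}
The group $H$ acts on $\PP^7$ through a subgroup of $G$, and
\[
X\coloneqq\CC^8/H\simeq\{(z,w)\in\Sym^4\Pi\times\CC^3:\ w_i^2=\Nm_z(\alpha_i)\ \text{ for } i=1,2,3\}.
\]
\end{lemma}

\begin{proof}
The permutations of the blocks are the affine transformations of $(\sigma_1,\sigma_2)$. Modulo these, $H$ is generated by $-1$ acting on one block and by the three generators of $K$ acting simultaneously on two blocks. These four elements are given by
\[
T_\sigma\mapsto(-1)^{\sigma_1\sigma_2}T_\sigma,\qquad \sigma_3\mapsto\sigma_3+\sigma_1,\qquad
T_\sigma\mapsto(-1)^{\sigma_1\sigma_3}T_\sigma,\qquad T_\sigma\mapsto\sqrt{-1}^{\,\sigma_1}T_\sigma ,
\]
so they come from $G$.

The even polynomials on $\CC^2$ form a free module over $\CC[\Pi]$. A basis is given by the eight products $Q_I=\prod_{i\in I}Q_i$ for $I\subset\{1,2,3\}$, and $K$ acts on these by distinct characters. An $H_0$-invariant polynomial is even in each block, and $\prod_kQ_{I_k}(u_k)$ is $H_0$-invariant exactly when $I_1=\dots=I_4$. Hence the $H_0$-invariants form a free $\CC[\Pi^4]$-module with basis $\prod_{i\in I}w_i$. It remains to take $\mathfrak S_4$-invariants.
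\end{proof}

By \eqref{eq:F} and \eqref{eq:R}, $F$ is a function on $X$. Its zero locus is the image of the affine cone over $S$, and is irreducible of dimension $7$. We denote by $\Sigma\subset X$ the image of the affine cone over $\Ssing$. It is closed of dimension $5$ and contains the origin. The scalar action on $\CC^8$ induces an action of $\CC^*$ on $X$, in which the $\alpha_i$ have weight $1$, the $w_i$ have weight $2$, and $F$ has weight $4$. The quotient $(X\setminus\{0\})/\CC^*$ is $\PP^7/H$.

\section{The explicit curves}

\subsection{A five-parameter family of quadric cones}
Given $a\ne b$ in $\CC\setminus\{0,-1\}$, introduce linear coordinates $\xi,\eta$ on $\Pi$ by $\alpha_i=a_i\xi+b_i\eta$, where
\[
(a_1,b_1)=(1,1),\qquad(a_2,b_2)=(a,b),\qquad(a_3,b_3)=(-1-a,-1-b).
\]
The lines $\xi=0$ and $\eta=0$ are $\alpha_2=b\alpha_1$ and $\alpha_2=a\alpha_1$, so they determine $a$ and $b$. To a vector $v=(x_1,x_2,x_3,x_4,y_1,y_2)\in\CC^6$ we attach the conics
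\[
A\coloneqq\xi^2+2x_1\xi+2x_2\eta+y_1,\qquad B\coloneqq\eta^2+2x_3\xi+2x_4\eta+y_2 .
\]
They do not meet at infinity, and their intersection $Z\subset\Pi$ has length $4$. The algebra $\Oc_Z$ has basis $1,\xi,\eta,\xi\eta$, so the cycle $z=[Z]$ is a morphism of $(a,b,v)$. The conics containing the scheme $Z$ are exactly the linear combinations of $A$ and $B$. The only squares in the pencil $\langle\xi^2,\eta^2\rangle$ are the multiples of $\xi^2$ and $\eta^2$. It follows that
\begin{equation}\label{eq:finite}
\text{the scheme $Z\subset\Pi$ determines $(a,b,v)$ up to two choices.}
\end{equation}

Parametrize $\ell_i$ by $(\xi,\eta)=(b_ih,-a_ih)$. Then
\[
A|_{\ell_i}=b_i^2h^2+2U_ih+y_1,\qquad B|_{\ell_i}=a_i^2h^2+2V_ih+y_2,
\]
where $U_i\coloneqq b_ix_1-a_ix_2$ and $V_i\coloneqq b_ix_3-a_ix_4$. The discriminant of $(\kappa A+B)|_{\ell_i}$, divided by $4$, is $\kappa^2\Delta_i+\kappa N_i+\Delta_i'$, where
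\[
\Delta_i\coloneqq U_i^2-b_i^2y_1,\qquad N_i\coloneqq2U_iV_i-a_i^2y_1-b_i^2y_2,\qquad\Delta_i'\coloneqq V_i^2-a_i^2y_2 .
\]
We claim that
\begin{equation}\label{eq:norm}
\Nm_z(\alpha_i)=N_i^2-4\Delta_i\Delta_i' .
\end{equation}
Indeed, the right-hand side is the resultant of $A|_{\ell_i}$ and $B|_{\ell_i}$. It is an irreducible polynomial in $v$ with the same zero set as the left-hand side. Both sides have weight $4$ when the $x_j$ have weight $1$ and the $y_j$ have weight $2$, so they are proportional. For $A=\xi^2-1$ and $B=\eta^2-1$, both are equal to $(a_i^2-b_i^2)^2$.

Let $P\subset\CC^5$ be the open set of parameters $t=(a,b,\kappa_1,\kappa_2,\kappa_3)$ such that $a,b$ are as above, the $\kappa_i$ are distinct and non-zero, and $e_i\coloneqq\kappa_ib_i^2+a_i^2\neq0$. Let $\Yc$ be the set of $(t,v)\in P\times(\CC^6\setminus\{0\})$ such that
\begin{equation}\label{eq:tangent}
\kappa_i^2\Delta_i+\kappa_iN_i+\Delta_i'=0\qquad(i=1,2,3).
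\end{equation}
Geometrically, the conic $\kappa_iA+B$ is required to be tangent to $\ell_i$.

Put $L_i\coloneqq\kappa_iU_i+V_i$. Then \eqref{eq:tangent} reads $\kappa_iy_1+y_2=L_i^2/e_i$. Two of these equations express $y_1,y_2$ as quadratic forms in $x=(x_1,\dots,x_4)$, and the third becomes
\begin{equation}\label{eq:cone}
\frac{\kappa_2-\kappa_3}{e_1}L_1^2+\frac{\kappa_3-\kappa_1}{e_2}L_2^2+\frac{\kappa_1-\kappa_2}{e_3}L_3^2=0 .
\end{equation}
The linear form $L_i$ has coefficient vector $(\kappa_i,1)\otimes(b_i,-a_i)$. In each tensor factor the three vectors are pairwise non-proportional, so $L_1,L_2,L_3$ are linearly independent. Thus \eqref{eq:cone} defines a quadric cone $Y_t\subset\PP^3$ of rank $3$. The fiber of $\Yc$ over $t$ is the punctured affine cone over $Y_t$, and $\Yc$ is irreducible of dimension $8$.

We now choose the square roots. On $\Yc$ we set
\begin{equation}\label{eq:w}
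w_i\coloneqq\epsilon_i(N_i+2\kappa_i\Delta_i),\qquad(\epsilon_1,\epsilon_2,\epsilon_3)\coloneqq(1,1,-1).
\end{equation}
Equations \eqref{eq:tangent} and \eqref{eq:norm} give $w_i^2=N_i^2-4\Delta_i\Delta_i'=\Nm_z(\alpha_i)$. By Lemma~\ref{lem:quotient} we obtain a $\CC^*$-equivariant morphism
\[
\Phi:\Yc\to X,\qquad(t,v)\mapsto(z,w).
\]
For fixed $t$, the function $F\circ\Phi$ is a quartic form in $x$. We define
\[
D_t\coloneqq Y_t\cap\{F\circ\Phi=0\}\subset\PP^3 .
\]

\begin{remark}
The quartic is easy to write down, although the proof will not need it. Over the four points of $z$, the functions $\xi+x_1$ and $\eta+x_4$ have sum zero. The sums of their squares are $4(x_1^2+2x_2x_4-y_1)$ and $4(x_4^2+2x_1x_3-y_2)$, and the sum of their products is $12x_2x_3$. Hence \eqref{eq:R} gives $R_i=8(N_i+w_i+8a_ib_ix_2x_3)$, which one substitutes into \eqref{eq:F}.
\end{remark}

\subsection{The general cone avoids the decomposable locus}
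For $1\le n\le4$, let $X_n\subset X$ be the locus where $z$ is supported at exactly $n$ points. It has dimension $2n$. We first bound the fibers of $\Phi$ over each stratum, and then the part of the stratum that must be avoided.

\begin{lemma}\label{lem:fibers}
The fibers of $\Phi$ over points of $X_n$ have dimension at most $4-n$.
\end{lemma}

\begin{proof}
Fix the cycle $z=\sum_{j=1}^nm_jp_j$. We say that $\ell_i$ is tangent to $Z$ if $Z\cap\ell_i$ contains a double point. Suppose that $\Delta_i=N_i=\Delta_i'=0$. Then $A|_{\ell_i}$ and $B|_{\ell_i}$ are squares with a common root, so $\ell_i$ is tangent to $Z$. Therefore, when $\ell_i$ is not tangent to $Z$, equation \eqref{eq:tangent} leaves at most two values for $\kappa_i$.

Consider first the points of the fiber for which $Z$ is curvilinear, and let $I$ be the set of indices $i$ such that $\ell_i$ is tangent to $Z$. The curvilinear schemes of length $m\ge2$ at a given point of the plane depend on $m-1$ parameters, and on $m-2$ parameters once their tangent direction is prescribed. Such a scheme has only one tangent direction, so different indices in $I$ prescribe the directions at different points. Hence, for given $I$, the scheme $Z$ depends on at most
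\[
\sum_j(m_j-1)-|I|=4-n-|I|
\]
parameters. By \eqref{eq:finite}, the only further parameters are the $\kappa_i$ with $i\in I$. This gives the bound $4-n$.

If $Z$ is not curvilinear at a point $p$, then $A$ and $B$ are both singular at $p$. This forces $A=(\xi-\xi(p))^2$ and $B=(\eta-\eta(p))^2$. Then $n=1$, and $p\ne0$ because $v\neq0$. So $p$ lies on at most one of the lines $\ell_i$. The only parameters are $a$, $b$ and at most one $\kappa_i$, which gives the bound $3$.
\end{proof}

\begin{lemma}\label{lem:strata}
We have
\[
\dim(\{F=0\}\cap X_3)\le5,\qquad\dim(\Sigma\cap X_3)\le4,\qquad\dim(\{F=0\}\cap X_2\cap\Phi(\Yc))\le3 .
\]
\end{lemma}

\begin{proof}
On the $4$-dimensional linear space $W\coloneqq\{u_1=u_2=u_3\}\subset\CC^8$, formula \eqref{eq:Rproduct} becomes $R_i=-(3c_1+c_4)(c_1-c_4)^3$. The map $Q=(Q_1,Q_2,Q_3)$ is onto the cone $\sum Q_i^2=0$, so we can take $Q(u_1)=(1,\sqrt{-1},0)$ and $Q(u_4)=(1,-\sqrt{-1},0)$. This gives $(R_1,R_2,R_3)=(0,-16,0)$. Thus $F$ does not vanish identically on $W$.

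Two blocks with the same image under $q$ differ by an element of $K$, and the group $H_0$ surjects onto any three of the factors of $K^4$. Therefore $X_3$ is contained in the image of the $6$-dimensional space $\{u_1=u_2\}$. This space contains $W$, which gives the first inequality. It contains no component of the cone over $\Ssing$, since these components span $\CC^8$. This gives the second inequality.

In the same way, the points of $X_2$ with cycle of the form $3p+p'$ lie in the image of $W$. Those with $F=0$ therefore form a set of dimension at most $3$.

The other points of $X_2$ have $z=2p+2p'$ with $p\ne p'$. They lie in the union of the eight irreducible $4$-dimensional sets
\[
W_\nu\coloneqq\{z=2p+2p',\ \ w_i=\nu_i\,\alpha_i(p)\alpha_i(p')\},\qquad\nu\in\{\pm1\}^3 .
\]
On $W_\nu$, formula \eqref{eq:R} gives $R_i=8(\nu_i-1)\alpha_i(p)\alpha_i(p')$. Suppose that $\nu_i=-1$ for some $i$, and let $j,k$ be the other two indices. For non-zero $p\in\ell_j$ and $p'\in\ell_k$ we get $F=R_i^2\ne0$. So $\{F=0\}\cap W_\nu$ has dimension at most $3$ unless $\nu=(1,1,1)$.

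On $W_{(1,1,1)}$ the function $F$ vanishes identically, and it is here that we need the signs in \eqref{eq:w}. Suppose that $\Phi(t,v)$ lies in $W_{(1,1,1)}$, with $p\neq p'$. The double line through $p$ and $p'$ contains $Z$, so it belongs to the pencil spanned by $A$ and $B$. Its leading form is a square, so it is $A$ or $B$.

If $A=(\xi-\xi_0)^2$, then $\Delta_i=0$ and $U_i=-b_i\xi_0$ for all $i$. The points $p,p'$ are the zeros of $B$ on the line $\xi=\xi_0$, and therefore
\[
\alpha_i(p)\alpha_i(p')=b_i^2\,B(\xi_0,-a_i\xi_0/b_i)=a_i^2\xi_0^2+2b_iV_i\xi_0+b_i^2y_2=-N_i .
\]
Now \eqref{eq:w} gives $w_i=-\epsilon_i\alpha_i(p)\alpha_i(p')$. Taking $i=1$ shows that $\alpha_1(p)\alpha_1(p')=0$.

If $B$ is a square, then $\Delta_i'=0$, and the symmetric computation again gives $\alpha_i(p)\alpha_i(p')=-N_i$. Since $\kappa_i\ne0$, equation \eqref{eq:tangent} gives $\kappa_i\Delta_i=-N_i$. So this time $w_i=\epsilon_i\alpha_i(p)\alpha_i(p')$, and taking $i=3$ shows that $\alpha_3(p)\alpha_3(p')=0$.

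In both cases $p$ or $p'$ lies on one of the lines $\ell_i$. Such points form a subset of $W_{(1,1,1)}$ of dimension $3$, which completes the proof.
\end{proof}

Since $\Sigma\subset\{F=0\}$, the two lemmas give the following upper bounds.
\[
\begin{array}{l|cccc}
n&4&3&2&1\\ \hline
\dim\Phi^{-1}(\Sigma\cap X_n)&5&4+1&3+2&2+3\\
\dim\Phi^{-1}(\{F=0\}\cap X_n)&7&5+1&3+2&2+3
\end{array}
\]
By the first row, $\Phi^{-1}(\Sigma)$ has dimension at most $5$. It is invariant under $\CC^*$, which acts freely on the fibers of $\Yc\to P$. Its image in the $5$-dimensional space $P$ therefore has dimension at most $4$.

We replace $P$ by the complement of the closure of this image. As $\Sigma$ contains the origin, $\Phi$ now induces for \emph{every} $t\in P$ a morphism
\[
Y_t\to(\PP^7\setminus\Ssing)/H .
\]

\subsection{A complete curve through a general point of $\Mc_3$}
We now prove item \eqref{item:1} of Theorem~\ref{thm:main}. Every component of $\{F\circ\Phi=0\}\subset\Yc$ has dimension at least $7$. By the second row of the table, its general point maps to $X_4$, over which $\Phi$ has finite fibers. So every component has dimension exactly $7$ and dominates the irreducible variety $\{F=0\}\subset X$.

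Let $\Dc\subset P\times\PP^3$ be the union of the $D_t$, with its reduced structure. No $D_t$ is empty, since it is the intersection of a projective surface with the zero set of a quartic form. After shrinking $P$, all the $D_t$ are curves and every component of $\Dc$ dominates $P$. We have constructed a morphism
\[
\pi:\Dc\to(S\setminus\Ssing)/H\to(S\setminus\Ssing)/G=\Mc_3 ,
\]
which is dominant on every component of $\Dc$.

For sufficiently divisible $m$, a modular form of weight $2m$ for $\Sp(6,\ZZ)$ given by a $G$-invariant polynomial has degree $4m$ in the $T_\sigma$. It has weight $m$ on $X$, so it pulls back to a form of degree $m$ in $x$. These modular forms have no common zero. Hence $\pi^*\lambda=\frac12\Oc_{\PP^3}(1)$ in the rational Picard group of the normalization of each component of $D_t$. In particular, $\pi$ contracts no component of $D_t$.

Let $t$ be general, and let $C$ be an irreducible component of $D_t$, of degree $d\le8$ and geometric genus $g$. After a generically finite base change, the normalization of $C$ is a fiber of a family satisfying the hypotheses of Proposition~\ref{prop:lower}. Thus $2g-2\ge2d$. The irreducible plane curves on $Y_t$ are lines and conics, so $C$ spans $\PP^3$. Castelnuovo's bound \cite[Ch.~III, \S2]{ACGH85} now gives
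\[
d+1\le g\le\frac{(d-2)^2}{4},
\]
which forces $d=8$ and $g=9$. The complete intersection $D_t$ has degree $8$ and arithmetic genus $9$. It is therefore reduced, irreducible and smooth, and $\deg\pi^*\lambda|_{D_t}=4$.

A smooth complete intersection on $Y_t$ cannot pass through the vertex. Projection from the vertex therefore maps $D_t$ onto a conic with degree $4$. The canonical bundle of $D_t$ is $\Oc(2)$, which imposes no relation among three distinct points, so $D_t$ has no pencil of degree $2$ or $3$. Its gonality is thus exactly $4$.

Finally, the complete curves $\pi(D_t)$ cover a dense open subset of $\Mc_3$. Neither the genus nor the gonality increases from a smooth curve to the normalization of its image. This proves item \eqref{item:1}.

\subsection{A lower bound for the genus}
It remains to prove Proposition~\ref{prop:lower}. Near the Jacobian $J$ of a curve, $\Mc_3$ is the quotient of $\Sym^2T_0J$ by the group of automorphisms of the polarized variety $J$, taken modulo $\pm1$. We write $e(s)=\exp(2\pi\sqrt{-1}\,s)$, and $\{s\}$ for the fractional part of $s$. If an automorphism $\gamma$ has eigenvalues $e(s_1),e(s_2),e(s_3)$ on $T_0J$, its age on $\Sym^2T_0J$ is
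\[
\age(\gamma)=\sum_{j\le k}\{s_j+s_k\}.
\]

\begin{lemma}\label{lem:age}
If $\gamma\ne\pm1$ is an automorphism of an indecomposable principally polarized abelian threefold $J$, then $\age(\gamma)\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\age(\gamma)<1$. Write $s_j=\beta_j+n_j/2$ with $0\le\beta_j<1/2$ and $n_j\in\{0,1\}$. The terms with $j=k$ show that $\sum\beta_j<1/2$, and therefore
\[
\age(\gamma)=4\sum_j\beta_j+\tfrac12\,\#\{j<k:\ n_j\ne n_k\}.
\]
The cardinality on the right is $0$ or $2$, so it is $0$. Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that $s_j=\beta_j$ and $\sum s_j<1/4$.

The numbers $e(\pm s_j)$ are the roots of a polynomial with integer coefficients. If one of them has order $m>1$, then every fraction $k/m\in(0,1/2]$ in lowest terms is one of the $s_j$, and so is less than $1/4$. This excludes $m=2$. It also excludes odd $m$ (take $k=(m-1)/2$), multiples of $4$ (take $k=m/2-1$), and $m\equiv2\pmod4$ with $m\ge10$ (take $k=m/2-2$).

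Thus $m=6$, and the eigenvalues of $\gamma$ are $e(1/6),1,1$. Then $\gamma+\gamma^{-1}-1$ is a non-trivial idempotent endomorphism of $J$ fixed by the Rosati involution. Its kernel and image split $J$ as a product of principally polarized abelian varieties, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
A quasi-reflection has age less than $1$, so by Lemma~\ref{lem:age} the local groups above contain none. The Reid--Tai criterion \cite{Rei80,Tai82} says that the quotient by a finite linear group without quasi-reflections has canonical singularities if and only if every non-trivial element has age at least $1$. Hence $\Mc_3$ has canonical singularities. Moreover, the map from $\HH_3$ is unramified in codimension one over $\Mc_3$, and $\bigwedge_{j\le k}d\tau_{jk}$ transforms with weight $-4$. Thus $K_{\Mc_3}=4\lambda$.

Replacing $B$ by a general smooth locally closed subvariety of dimension $5$, we may assume that $\Cc$ is smooth and that $f$ is dominant and generically finite. Since $\Mc_3$ has canonical singularities, local generators of the pluricanonical sheaves pull back to regular pluricanonical forms on $\Cc$. So $K_\Cc=4f^*\lambda+E$ for an effective $\QQ$-divisor $E$. A general fiber $C_b$ has trivial normal bundle and is not contained in $E$, whence
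\[
2g-2=K_\Cc\cdot C_b\ge4f^*\lambda\cdot C_b .
\]
The right-hand side is positive because $\lambda$ is ample and $f$ does not contract $C_b$.
\end{proof}

To deduce item \eqref{item:2}, note that the complete irreducible curves in $\Mc_3$ are parametrized by countably many open subsets of Hilbert schemes of the Satake compactification. After stratifying these, we get countably many irreducible families, each admitting a simultaneous normalization. A very general point of $\Mc_3$ lies only on members of those families that dominate $\Mc_3$, and Proposition~\ref{prop:lower} applies to each of them. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
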